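\documentclass[preprint, 11pt]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setting}[theorem]{Setting}

\begin{document}

\begin{frontmatter}

\title{Valuation rings as directed unions \\ of monoidal transforms, up to Frobenius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(R,\m)$ be a regular local ring of characteristic $p>0$ and let $V$ be a rank $1$ valuation domain that birationally dominates $R$. If $\dim R\ge 3$, the local quadratic transforms of $R$ along $V$ need not exhaust $V$. Whether monoidal transforms can exhaust $V$ is a form of the embedded local uniformization problem. We prove that they can up to Frobenius, in every dimension and with no finiteness or excellence hypothesis on $R$. There is a sequence $R=R_0\subseteq R_1\subseteq\cdots$ of regular local rings whose union is a valuation domain purely inseparable over $V$, and in which each step either blows up a regular center of codimension $2$ or adjoins the $p$-th root of one coordinate. If $R$ is $F$-finite, the same two operations give embedded uniformization of every quotient domain of $R$ along every rank $1$ valuation that dominates it. The defect is overcome by a Euclidean algorithm that exchanges two variables and afterwards restores the original fibration.
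\end{abstract}

\end{frontmatter}

\section{Introduction and summary}\label{sec1}

Let $(R,\m)$ be a regular local ring and let $V$ be a valuation domain that birationally dominates $R$. The local quadratic transforms of $R$ along $V$ form an ascending sequence. Its union is $V$ when $\dim R=2$ \cite[Lemma 12]{Abh}. Shannon \cite{Sha} shows that this fails in dimension $3$, even for $V$ of rank $1$, and the rings that occur in place of $V$ are analyzed in \cite{HLOST} and \cite{HOT}.

Shannon also considers monoidal transforms, where the center may be any regular prime. The basic question is whether some sequence of monoidal transforms has union $V$. For $V$ of rank $1$, this asks whether every ideal of $R$ can be made principal by blowing up regular centers along $V$. For excellent $R$ the answer is yes in equal characteristic zero \cite{Hir} and in dimension at most $3$ \cite{CP,CPS}. In characteristic $p$ and higher dimension we know of no established answer.\footnote{The recent preprint \cite{Tian} addresses resolution of singularities in characteristic $p$. We have not checked it and do not use it.} We give an affirmative answer when one more operation is allowed.

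\begin{definition}\label{root}
Let $R$ be a regular local ring of characteristic $p$. A \emph{root extension} of $R$ is a ring $R[w^{1/p}]$, where $w$ is either a regular parameter or a unit whose residue is not a $p$-th power.
\end{definition}

A root extension is again a regular local ring, and it has the same perfect closure as $R$.

\begin{theorem}\label{main}
Let $R$ be a regular local ring of characteristic $p>0$ with quotient field $K$, and let $V$ be a rank $1$ valuation domain that birationally dominates $R$. There is a sequence $R=R_0\subseteq R_1\subseteq\cdots$ of regular local rings such that:
\begin{enumerate}
\item Each $R_{n+1}$ is a root extension of $R_n$ or a local monoidal transform of $R_n$ with center of height $2$.
\item $S=\bigcup_{n\ge0}R_n$ is a valuation domain, and $S\cap K=V$.
\end{enumerate}
In particular, the perfect closure of $V$ is the union of the perfect closures of the $R_n$.
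\end{theorem}

The closest earlier result is Temkin's inseparable local uniformization \cite[Theorem 1.3.2]{Tem2}: a valuation on an algebraic variety has a regular center on some model of a purely inseparable extension of the function field. Knaf and Kuhlmann \cite{KK} obtain a regular center after a finite extension. These theorems apply to valuations of any rank, but they do not reach the regular model from a given one by blowing up regular centers. In Theorem~\ref{main} every center and every intermediate ring is regular, and $R$ is arbitrary. Our result has two limitations. We do not remove the root extensions, so we do not settle the question stated above, and we treat only valuations of rank $1$.

In Section~\ref{sec2} we recall the results that we use. In Section~\ref{sec3} we pass to power series rings $B[[y]]$ and set up an induction on dimension. Its main statement is that the disc in which $y$ varies can be shrunk past any approximation of $y$ that is algebraic over $B$. The use of curve fibrations over a perfect base follows \cite{Tem2}, where such discs are constructed on analytic curves. Our task is to reach them by monoidal transforms and root extensions. Lemma~\ref{reduction} reduces this to crossing one critical radius. The difficulty at this radius is the defect, which is also the obstruction in Zariski's method \cite{Zar,CM}.

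In Section~\ref{sec4} we cross the critical radius when the parameters of $B$ have rationally independent values. In Section~\ref{sec5} we develop a Euclidean algorithm for two variables over a valued field, and in Section~\ref{sec6} we use it to cross the critical radius in general. In Section~\ref{sec7} we return to arbitrary regular local rings and prove Theorem~\ref{main}. We prove embedded uniformization of prime ideals in Theorem~\ref{embedded}. Corollary~\ref{ffinite} extends the existence of a regular center in rank $1$ from varieties to all $F$-finite local domains, a step toward the generalization anticipated in \cite[Section 1.2]{Tem2}.

All rings have characteristic $p$. A ring is \emph{$F$-finite} if it is a finite module over its subring of $p$-th powers. By \emph{parameters} we always mean members of one regular system of parameters. The Hasse derivatives of a polynomial $g$ are defined by $g(Y+X)=\sum_i g^{[i]}(Y)X^i$.

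\section{Transforms along a point}\label{sec2}

Let $C$ be an algebraically closed field of characteristic $p$ that is complete for a valuation $v$ with value group $\mathbb R$. Every field of characteristic $p$ with a rank $1$ valuation embeds in such a field. The closure in $C$ of a subfield $L$ is denoted $\widehat L$.

\begin{definition}
A \emph{point} of a regular local ring $(R,\m)$ is a local homomorphism $\xi$ from $R$ to the valuation ring of $C$ with $\xi(\m)\ne0$. We write $v(f)$ for $v(\xi(f))$, and we omit $\xi$ when elements of $R$ are compared with elements of $C$. If $t_i,t_j$ are parameters with $v(t_i)\le v(t_j)$ and $v(t_i)<\infty$, the localization of $R[t_j/t_i]$ at the center of $\xi$ is a \emph{monoidal transform} along $\xi$. The point extends uniquely to monoidal transforms and to root extensions. A \emph{transform} of $R$ is the result of finitely many steps of these two kinds.
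\end{definition}

\begin{remark}\label{toric}
A \emph{toric sequence} in parameters $t_1,\dots,t_l$ of finite value is a sequence of monoidal transforms, each of which replaces some $t_j$ by $t_j/t_i$. Every ideal generated by monomials in the $t_i$ becomes principal after a toric sequence \cite{Zar,Gow}. Let $x=(x_1,\dots,x_s)$ be parameters with finite, rationally independent values. We use two consequences.
\begin{enumerate}
\item Given finitely many Laurent monomials in $x$ of positive value, there is a toric sequence in $x$ after which they all have nonnegative exponents.
\item Let $w$ be a further parameter whose value is finite and rationally dependent on those of $x$. Then some toric sequence in $x,w$ reaches a step with $v(t_i)=v(t_j)$. After the first such step we have a basis $x_1',\dots,x_s',t$ of the group generated by $x,w$, where $v(t)=0$ and the $x_i'$ are parameters with independent values. The elements $x_i$ and $w$ lie in the ideal $(x')$.
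\end{enumerate}
\end{remark}

\begin{notation}
For a subfield $L$ of $C$, we write $\gr L$ for the graded ring of $v$ on $L$, and $\ini(c)$ for the initial form of $c$. If real weights are assigned to some variables, a polynomial over $C$ in these variables has a \emph{Gauss value}, the least weight of one of its terms. It also has an \emph{initial form}, which is a polynomial over $\gr C$. Both are multiplicative.

The \emph{disc of radius $\delta$} about $y\in C$ is $D=\{c\in C\mid v(c-y)\ge\delta\}$. The Gauss value $v_D(g)$ and the initial form on $D$ of $g\in C[Y]$ are those of $g(y+X)$, where $X$ has weight $\delta$. A nonzero polynomial has no zero in $D$ if and only if its initial form on $D$ is constant.
\end{notation}

We use three theorems of valuation theory.

\begin{theorem}\label{cited}\hfill
\begin{enumerate}
\item {\rm (Ax \cite{Ax})} Let $L\subseteq C$ be perfect and complete, and let $\alpha$ be algebraic over $L$. Then $\sup_{c\in L}v(\alpha-c)$ is the minimum of $v(\alpha'-\alpha)$ over the conjugates $\alpha'$ of $\alpha$.
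\item {\rm (Kuhlmann \cite{Kuh1})} Let $k\subseteq C$ be trivially valued and let $x_1,\dots,x_s$ have rationally independent values. Every finite extension of the henselization of $k(x)$ is defectless. Hence it has a valuation basis, and each of its elements has a nearest point in each linear subspace.
\item {\rm (Kuhlmann \cite[Theorem 1.2]{Kuh2}, Temkin \cite[Theorem 6.3.1]{Tem1})} Let $F\subseteq C$ be algebraically closed, and let $K_0\subseteq C$ be an immediate extension of $F$ that is finitely generated of transcendence degree $1$. Then $\widehat{K_0}=\widehat{F(T)}$ for some $T$.
\end{enumerate}
\end{theorem}

\section{Settled charts and fibred transforms}\label{sec3}

\begin{definition}
A \emph{chart} is a complete regular local ring $A$ with perfect residue field, together with a point. Thus $A$ is a power series ring over its unique coefficient field $k$. A \emph{formal transform} of $A$ is the result of finitely many root extensions and completions of monoidal transforms in which $t_j/t_i$ has residue algebraic over $k$. It is a chart of the same dimension.

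Let $s(A)$ be the largest number of parameters of $A$ with finite, rationally independent values. The chart $A$ is \emph{settled} if every formal transform $A'$ satisfies $s(A')\le s(A)$ and has no two parameters whose ratio has residue transcendental over $k$.
\end{definition}

\begin{setting}\label{setting}
We use the following conventions in Sections~\ref{sec3}, \ref{sec4} and~\ref{sec6}.
\begin{enumerate}
\item $A=k[[x,y_1,\dots,y_m]]$ is a settled chart, where $x=(x_1,\dots,x_s)$ are parameters with independent values and $s=s(A)\ge1$. We call $m$ the \emph{level} of $A$.
\item $A[1/x]$ denotes $A[1/(x_1\cdots x_s)]$. A \emph{monomial} is a unit of $A$ times a Laurent monomial in $x$.
\item A formal transform is \emph{admissible} if it comes with $s$ parameters $x'$ of independent values with respect to which each $x_i$ is a monomial. It is again settled. All formal transforms that we construct are admissible, and we often keep the letter $x$ for $x'$.
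\item $L_A$ is the closure in $C$ of the perfect closure of the quotient field of $\xi(A)$. By continuity, formal transforms do not change $L_A$.
\end{enumerate}
\end{setting}

Let $B$ be the power series ring in $x$ and some of the $y_j$. A formal transform of $B$ induces one of $A$ in which the remaining variables are unchanged. Hence $B$ is settled.

\begin{definition}
Write $A=B[[y]]$ with $y=y_m$. A \emph{fibred transform of depth $\gamma$} is an admissible transform $A'=B'[[y']]$, where $B'$ is the power series ring in all the parameters but $y'$ and contains $x'$, such that
\begin{enumerate}
\item $B\subseteq B'$, and $L_{B'}$ is finite over $L_B$;
\item $y=a+uy'$, where $a,u\in B'$ and $u$ is a monomial of value $\gamma$.
\end{enumerate}
\end{definition}

Here $v(y-a)>\gamma$. An admissible transform of $B$ induces a fibred transform of depth $0$, and depths add under composition. We prove the following statements about settled charts of level $m$. In the last two, $m\ge1$, $A=B[[y]]$, $\alpha\in C$ is algebraic over $L_B$, and $\varepsilon>0$.

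\begin{itemize}
\item[$(\mathrm M_m)$] Every $f\in A$ with $\xi(f)\ne0$ is a monomial in an admissible transform.
\item[$(\mathrm D_m)$] If $0\le\rho<\infty$ and $v(y-\alpha)\ge\rho$, then there is a fibred transform with depth in $(\rho,\rho+\varepsilon)$.
\item[$(\mathrm C_m)$] If $0<\delta<\infty$, $v(y-\alpha)\ge\delta$ and $\sup_{c\in L_B}v(y-c)\ge\delta$, then there is a fibred transform with depth in $(\delta,\delta+\varepsilon)$.
\end{itemize}

Statement $(\mathrm M_0)$ follows from Remark~\ref{toric}(1), since the monomials that occur in $f$ generate a finitely generated ideal.

\begin{discussion}
Statement $(\mathrm C_m)$ is the essential one. Suppose that $B=k[[x_1]]$ and that $y^p-x_1^{p-1}y=x_1^{p-1}$ holds at the point. The partial sums of $\sum_{i\ge1}x_1^{1-1/p^i}$ approximate $y$ to every order below $\delta=v(x_1)$, but no element of $L_B$ approximates $y$ to order $\delta$. Adjoining roots and translating $y$ therefore never reaches $\delta$. To pass $\delta$, the base $B$ has to be replaced by a wildly ramified separable extension of itself.
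\end{discussion}

\begin{remark}\label{regularize}
Assume $(\mathrm M_m)$. For finitely many elements at a time, we can arrange the following in an admissible transform $A'$. We call this \emph{regularizing}.
\begin{enumerate}
\item An element of $A[1/x]$ of finite value becomes a monomial.
\item An element $f\in A[1/x]$ with $v(f)>0$ lies in the ideal $(x')$. For finite value, use Remark~\ref{toric}(1). If $\xi(f)=0$, write $f=(f+x_1)-x_1$.
\item An element of the perfect closure of the quotient field of $\xi(A)$ lies in $\xi(A'[1/x'])$. This follows from item~1, since $A^{1/p}$ is an admissible transform.
\end{enumerate}
\end{remark}

\begin{lemma}\label{reduction}
If $(\mathrm M_{m-1})$ and $(\mathrm C_m)$ hold, then $(\mathrm D_m)$ and $(\mathrm M_m)$ hold.
\end{lemma}

\begin{proof}
We prove $(\mathrm D_m)$ by induction on the degree of $\alpha$ over $L_B$. Let $\delta=\sup_{c\in L_B}v(y-c)>0$.

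Suppose that $\delta>\rho$. After regularizing in $B$, there is a nonunit $a\in B$ with $v(y-a)>\rho$. After root extensions of $x_1$, some power $u$ of $x_1$ satisfies $\rho<v(u)<\min\{\rho+\varepsilon,v(y-a)\}$. We divide the parameter $y-a$ by $u$, using one monoidal transform for each factor $x_1$.

Suppose that $\delta\le\rho$. By $(\mathrm C_m)$ there is a fibred transform $y=a+uy'$ of depth $\gamma\in(\delta,\delta+\varepsilon)$. If $\gamma>\rho$, we are done. Otherwise $v(\alpha-a)\ge\gamma$, so every conjugate $\alpha'$ of $\alpha$ over $L_{B'}$ satisfies $v(\alpha'-\alpha)>\delta$. On the other hand $\sup_{c\in L_B}v(\alpha-c)=\delta$, so by Theorem~\ref{cited}(1) some conjugate over $L_B$ does not. Hence $(\alpha-a)/u$ has smaller degree over $L_{B'}$ than $\alpha$ has over $L_B$. The inductive hypothesis applies to it, with $y'$ and $\rho-\gamma$ in place of $y$ and $\rho$.

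To prove $(\mathrm M_m)$, let $\xi(f)\ne0$. As in the first case we may arrange that $y=x_1y'$. Then $f$ is a polynomial in $y'$ over $B$ plus a multiple of $x_1^N$, where $Nv(x_1)>v(f)$. By Remark~\ref{toric}(1), it suffices to make this polynomial a monomial. Thus we may assume that $f\in B[y]$. The roots $\alpha_j$ of the corresponding polynomial over $L_B$ differ from $\xi(y)$. By $(\mathrm D_m)$ there is a fibred transform whose depth exceeds every $v(y-\alpha_j)$. In it, $f=\sum f_iy'^i$ with $f_i\in B'$ and $v(f_i)>v(f_0)$ for $i>0$. We regularize $f_0$ and the $f_i/f_0$ in $B'$.
\end{proof}

A \emph{$\delta$-polynomial} is a monic additive polynomial $\Phi=\sum_ic_iY^{p^i}$, of degree $q$ say, such that $v(c_i)+p^i\delta\ge q\delta$ for all $i$, with equality for $i=0$. All its roots have value at least $\delta$. The next lemma is a form of the familiar description of wild extensions by additive polynomials; compare \cite{Kuh3}.

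\begin{lemma}\label{additive}
Under the hypotheses of $(\mathrm C_m)$, there are a $\delta$-polynomial $\Phi$ over $L_B$, of some degree $q$, and an element $b\in L_B$ with $v(\Phi(\alpha)-b)>q\delta$. The coefficients of $\Phi$ may be taken from any subring of $L_B$ that represents all initial forms of elements of $L_B$.
\end{lemma}

\begin{proof}
Let $G$ be the absolute Galois group of $L_B$. By hypothesis, $v(\sigma\alpha-\alpha)\ge\delta$ for all $\sigma\in G$. The classes of these differences in degree $\delta$ of $\gr C$ span a finite $G$-stable $\mathbb F_p$-space $\Lambda$. The polynomial $\prod_{\lambda\in\Lambda}(Y-\lambda)$ is additive and has nonzero linear term. Its coefficients are $G$-invariant, so by Theorem~\ref{cited}(1) they lie in $\gr L_B$. Lift them to obtain $\Phi$. Then $\sigma\Phi(\alpha)-\Phi(\alpha)=\Phi(\sigma\alpha-\alpha)$ has value greater than $q\delta$, and Theorem~\ref{cited}(1) gives $b$.
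\end{proof}

\section{Charts of level one}\label{sec4}

In this section $B=k[[x]]$ and $A=B[[y]]$. Polynomials have coefficients in the Laurent polynomial ring $k[x^{\pm1}]$, which is dense in $k(x)$. The first lemma monomializes a chain of key polynomials in the sense of MacLane \cite{Mac}, a method that is also used in \cite{Dec}.

\begin{lemma}\label{key}
Let $D$ be a disc of positive radius about $y$ that contains an element $\alpha$ algebraic over $k(x)$. There are an admissible transform $A'=k'[[x',w]]$ and an integer $d\ge1$ with the following properties, where $G'=\gr k'(x')$.
\begin{enumerate}
\item A nonzero polynomial $g$ of degree less than $d$ has no zero in $D$, and $g(y)$ is a monomial after a toric sequence in $x'$.
\item Every nonzero homogeneous element of $G'$ equals $\ini(g(y))$ for such a $g$.
\item Some monic polynomial of degree $d$ has a zero in $D$. For every such polynomial $Q$, after a toric sequence in $x'$ and a new choice of $w$, we have $Q(y)=Mw$ with $M$ a monomial and $v(M)<v_D(Q)$.
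\end{enumerate}
\end{lemma}

\begin{proof}
We construct successive transforms $A'$ together with two pieces of data:
\begin{itemize}
\item[(a)] polynomials $g_1,\dots,g_d$ of degree less than $d$ and without zeros in $D$, such that the $g_i(y)$ are monomials whose initial forms are a basis of $G'$ over $\gr k(x)$;
\item[(b)] a monic polynomial $Q$ of degree $d$ with $Q(y)=Mw$ and $v(M)<v_D(Q)$.
\end{itemize}
We start with $A'=A$, $d=1$, $g_1=1$ and $Q=Y$.

Condition (a) implies items 1 and 2. Indeed, a polynomial of degree less than $d$ has the form $\sum c_ig_i$ with $c_i\in k(x)$. The initial forms of the summands do not cancel, and each nonzero $c_i$ is a monomial after a toric sequence. Next, (b) passes to every monic $Q_1$ of degree $d$ with $v_D(Q_1)\ge v_D(Q)$, because $(Q_1-Q)(y)/M$ has positive value and so lies in $(x')$ after a toric sequence. If $Q_1$ has a zero in $D$, then this inequality holds, since otherwise $Q_1$ and $Q_1-Q$ have the same initial form on $D$. Thus we are done if some monic polynomial of degree $d$ has a zero in $D$.

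Suppose that none has. Then each of them takes the same value at $y$ as at $\alpha$. By Theorem~\ref{cited}(2) this value attains a maximum, and we take $Q$ to attain it. By item~2, $\ini(Q(y))\notin G'$. Since $A'$ is settled, Remark~\ref{toric}(2) applies to $x',w$, and the element $t$ has algebraic residue. Up to inversion, $t=w^{e}/N$, where $N$ is a Laurent monomial in $x'$ and $e$ is the order of $v(w)$ modulo the group generated by the $v(x_i')$. Let $h=\sum_{j\le f}h_jX^j$ be the minimal polynomial of the residue of $t$ over $k'$. Then $\ini(Q(y))$ has degree $ef>1$ over $G'$.

By item~2, choose $c_j$ of degree less than $d$ with
\[
\ini(c_j(y))=h_j\ini(M^eN)^{f-j},
\]
where $c_f=1$ and $c_j=0$ if $h_j=0$. Put $Q_2=\sum c_jQ^{ej}$, a monic polynomial of degree $def$. Make the nonzero $c_j(y)$ monomials, and then perform the toric sequence of Remark~\ref{toric}(2). In the resulting chart,
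\[
Q_2(y)/(M^eN)^f\equiv h(t)\pmod{(x'')}.
\]
Since $h$ is separable, this element completes $x''$ to a regular system of parameters. The summands of $Q_2$ have constant initial forms on $D$ whose sum is zero, so $v_D(Q_2)>v((M^eN)^f)$. The new graded field is $G'[\ini(Q(y))]$. Hence (a) and (b) hold for $Q_2$ and the polynomials $g_iQ^j$ with $j<ef$.

The process stops. Indeed, a close approximation of the minimal polynomial of $\alpha$ has a zero in $D$, so by item~1 its degree bounds $d$.
\end{proof}

\begin{proposition}\label{level one}
Statement $(\mathrm C_1)$ holds.
\end{proposition}

\begin{proof}
Let $F$ be the algebraic closure of $k(x)$ in $C$. By density we may assume that $\alpha\in F$. We claim that $\alpha$ can be chosen with $v(y-\alpha)>\delta$. If not, then $v(y-\alpha)=\delta$ and $\ini(y-\alpha)\notin\gr F$, so $\ini(y-\alpha)$ is transcendental over $\gr F$. Apply Lemma~\ref{key} to the disc of radius $\delta$. Then $\ini(Q(y))$ is a nonconstant polynomial in $\ini(y-\alpha)$, and hence $\ini(w)$ is transcendental over $G'$. By Remark~\ref{toric}(2), this is impossible in a settled chart. The claim follows.

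Take $\Phi$ and $b$ from Lemma~\ref{additive}. After root extensions of the $x_i$, we may assume that $P=\Phi-b$ has coefficients in $k[x^{\pm1}]$. We have $v(P(y))>q\delta=v(c_0)+\delta$, where $c_0$ is the linear coefficient of $\Phi$. After further root extensions, there is a Laurent monomial $u$ in $x$ such that
\[
\delta<v(u)<\delta+\varepsilon\qquad\text{and}\qquad v(c_0u)<v(P(y)).
\]
Let $D$ be the disc of radius $v(u)$ about $y$. The initial form of $P$ on $D$ is $\ini(c_0)X$. In particular $P$ has a zero in $D$, so Lemma~\ref{key} applies to $D$.

Write $P=\sum b_jQ^j$ with $\deg b_j<d$. On $D$, the nonzero $b_j$ have constant initial forms and $Q$ does not. Hence the terms of least Gauss value do not cancel, and they consist of $b_1Q$ and possibly $b_0$. Using Lemma~\ref{key}(2), we add to $Q$ a polynomial of lower degree so that its initial form becomes a nonzero multiple of $X$. Then
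\[
v(M)<v_D(Q)=v(Q^{[1]}(y)u)<v(Q(y)),
\]
and $v(Q^{[i]}(y)u^i)>v_D(Q)$ for $i\ge2$. The $Q^{[i]}$ with $i\ge1$ have degree less than $d$. After a toric sequence and division of $w$ by a monomial, we therefore have a parameter $w'$ and nonunits $e_i$ of $A'$ such that
\[
Q(y-uX)=Q^{[1]}(y)\,u\,\Big(w'-X+\sum_{i\ge2}e_iX^i\Big).
\]
By Hensel's lemma this polynomial has a root $y'$ that is a unit multiple of $w'$. Put $a=y-uy'$. Then $Q(a)=0$, so $a$ is algebraic over $k(x)$.

It remains to find $B'$. Choose $g_j$ of degree less than $d$ with $\ini(g_j(y))=\ini(x_j')$. As $g_j$ has no zero in $D$, we have $v(g_j^{[i]}(y)u^i)>v(g_j(y))$ for $i\ge1$. So after a toric sequence $g_j(a)/x_j'$ is a unit. The parameters produced by this sequence are Laurent monomials in the $x_j'$. The same Laurent monomials in the $g_j(a)$ are unit multiples $x''_1,\dots,x''_s$ of them, and they lie in $k(x,a)$. Let $B'=k'[[x'']]$, so that $A'=B'[[y']]$. The field $k(x,a)$ has transcendence degree $s$ over $k$, so it is algebraic over $k(x'')$. The quotient field of $B'$ is algebraically closed in that of $B'[[y']]$. Hence $u$, $a$ and the $x_i$ lie in $B'$. Finally, $L_{B'}$ is contained in the finite extension $L_B(k',\xi(a))$ of $L_B$.
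\end{proof}

\section{A Euclidean algorithm}\label{sec5}

This section concerns only valued fields. Let $F\subseteq C$ be complete, algebraically closed and nontrivially valued. For $h\in C$ put
\[
r(h)=\sup_{c\in F}v(h-c).
\]
We say that $h$ has \emph{type $4$} if $r(h)$ is finite and is not attained. In this case the disc of radius $r(h)$ about $h$, which we call the \emph{limit disc}, contains no element of $F$. A nonzero polynomial over $F$ has no zero in some strictly larger disc, and so has constant initial form there. It follows that $F(h)$ is an immediate extension of $F$ in which $F[h]$ is dense.

\begin{notation}\label{degree}
Let $z$ have type $4$ and let $K$ be the closure of a finite extension of $F(z)$. Then $K$ is immediate over $F$, so every element of $K\setminus F$ has type $4$. By Theorem~\ref{cited}(3), $K=\widehat{F(T)}$. Give $X$ the weight $r(T)$. The substitution $T\mapsto T+X$ extends to an isometric $F$-homomorphism $\theta$ from $K$ to the ring of power series over $C$ that converge for $v(X)\ge r(T)$. For $h\ne0$, the initial form of $\theta(h)$ is the constant $\ini(h)$. For $h\in K\setminus F$, we define $\deg h$ to be the degree in $X$ of the initial form of $\theta(h)-h$.
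\end{notation}

For polynomials in $T$, this is the relative approximation degree of Kuhlmann and Vlahu \cite{KV}.

\begin{lemma}\label{facts}
Assume Notation~\ref{degree}, and let $h,U\in K\setminus F$.
\begin{enumerate}
\item The Gauss value of $\theta(h)-h$ is $r(h)$, and $r(h)>v(h)$.
\item If $a\in F[X]$ is not constant, then $\deg a(U)\ge\deg U$ and
\[
r(a(U))=\min_{i\ge1}\{v(a^{[i]}(U))+i\,r(U)\}.
\]
\item $\deg h$ does not depend on the choice of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
For item 1 we may assume by density that $h=g(T)$ is a polynomial. Let $\lambda$ be the Gauss value of $\theta(h)-h$. For $c\in F$, the initial form of $\theta(h-c)$ is constant, so $v(h-c)<\lambda$. If $c=g(T_0)$ with $T_0\in F$ and $v(T-T_0)$ tending to $r(T)$, then $v(h-c)$ tends to $\lambda$. Item 2 follows by taking initial forms in
\[
\theta(a(U))-a(U)=\sum_{i\ge1}a^{[i]}(U)(\theta(U)-U)^i.
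\]
If $T'$ is another generator, then $\theta_T$ is $\theta_{T'}$ followed by the substitution of $\theta_T(T')-T'$ for $X$. Hence $\deg_Th=\deg_{T'}h\cdot\deg_TT'$. Taking $h=T$ gives $\deg_TT'=1$, and item 3 follows.
\end{proof}

\begin{lemma}\label{division}
Let $U\in K\setminus F$, $h\in K$ and $\Omega\in\mathbb R$. There is $a\in F[X]$ with $r(a(U))\ge r(h)$ such that
\[
r(h-a(U))>\Omega\qquad\text{or}\qquad\deg(h-a(U))<\deg U.
\]
\end{lemma}

\begin{proof}
If $r(h)>\Omega$, take $a=0$. Assume that $r(h)\le\Omega$. The displayed alternative then forces $r(a(U))\ge r(h)$, by Lemma~\ref{facts}. For such an $a$, changing $U$ by an element of value greater than $r(U)+\Omega-r(h)$ changes $a(U)$ by an element of value greater than $\Omega$. So we may assume that $U=g(T)$ with $g\in F[X]$.

Let $d=\deg U$ and $K_1=\widehat{F(U)}$. The polynomial $g(X)-U$ has exactly $d$ roots in the limit disc of $T$, counted with multiplicity, and this disc contains all conjugates of $T$ over $K_1$. Hence $T$ has degree at most $d$ over $K_1$, as in \cite[Theorem 9.1]{KV}. Thus $h=G(T)$ for some $G\in K_1[X]$ of degree less than $d$. If $G$ is constant, we are done, because $F[U]$ is dense in $K_1$. Otherwise, for $T_0\in F$,
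\[
G(T_0)-h=\sum_{0<j<d}G^{[j]}(T)(T_0-T)^j.
\]
Choose $c_j\in F$ with $\ini(c_j)=\ini(G^{[j]}(T))$. Put
\[
\lambda=\min_j\{v(c_j)+j\,r(T)\},\qquad H=\sum_{0<j<d}c_j(T_0-T)^j.
\]
If $v(T-T_0)$ is close to $r(T)$, then $G(T_0)-h-H$ has value greater than $\lambda$. Moreover, if $j$ is the largest index that attains $\lambda$, then the coefficient of $X^j$ in $\theta(H)$ has value $v(c_j)$, so $r(H)\le\lambda$. Choose $a$ with $v(a(U)-G(T_0))>\lambda$. Then $\deg(h-a(U))=\deg H<d$.
\end{proof}

\begin{setting}\label{plane}
For the rest of this section we assume the following.
\begin{enumerate}
\item $F_1$ is a perfect subfield of $F$ whose algebraic closure is dense in $F$. The element $z$ has type $4$, and $\sup_{c\in F_1}v(z-c)=r(z)$.
\item $P=\Phi(Y)-b(Z)\in F_1[Z,Y]$, where $\Phi$ is a $\delta$-polynomial of degree $q$, and $\eta=(z,\alpha)$ is a zero of $P$.
\item $K$ is the closure of the splitting field of $P(z,Y)$ over $F(z)$.
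\item For $H\in F[Z,Y]$, we write $\nu(H)$ for the Gauss value of $H(z,\alpha+X)-H(z,\alpha)$, where $X$ has weight $\delta$.
\end{enumerate}
\end{setting}

\begin{definition}
A \emph{frame} is a triple $(U,W,\omega)$ such that $F_1[U,W]=F_1[Z,Y]$, $\omega\in\mathbb R$, the number $\tau=r(U(\eta))$ is finite, and
\[
\tau\le\nu(U),\qquad \omega\le\min\{r(W(\eta)),\nu(W)\}.
\]
A \emph{shear} replaces $W$ by $W-a(U)$, where $a\in F_1[X]$ and $r(a(U(\eta)))\ge\omega$. A \emph{swap} replaces the frame by $(W,U,\tau)$; it is allowed if $r(W(\eta))$ is finite and at most $\nu(W)$. A frame is \emph{final} if $\nu(W)<r(W(\eta))$.
\end{definition}

Lemma~\ref{facts}(2) gives $\nu(a(U))\ge r(a(U(\eta)))$, so both moves produce frames.

\begin{theorem}\label{euclid}
Assume Setting~\ref{plane}.
\begin{enumerate}
\item Every frame can be made final by finitely many shears and swaps.
\item In a final frame, the derivative of the initial form of $W(z,\alpha+X)-W(z,\alpha)$ is a nonzero constant.
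\end{enumerate}
\end{theorem}

\begin{proof}
Let $U$ be the first member of a frame, and let $W$ be any polynomial with $F[U,W]=F[Z,Y]$. Expand $P$ in powers of $\Delta U=U-U(\eta)$ and $\Delta W=W-W(\eta)$. The coefficients lie in $K$, and there is no constant term. Give $\Delta U$ and $\Delta W$ the weights $\tau$ and $\lambda$, and let $\bar P$ be the initial form. We claim:
\begin{itemize}
\item[(i)] If $\lambda\le\nu(W)$, then the Gauss value of $P$ is at most $q\delta$.
\item[(ii)] If $\lambda<r(W(\eta))$, then $\bar P$ involves only $\Delta W$.
\end{itemize}
Claim (i) holds because $P(z,\alpha+X)=\Phi(X)$. For (ii), apply $\theta$ to the coefficients of the expansion. This does not change $\bar P$. The result is the expansion of $P$ at $\theta(\eta)$, whose initial form is $\bar P(\Delta U+\bar U(X),\Delta W)$, where $\bar U$ is the initial form of $\theta(U(\eta))-U(\eta)$. Since $\bar U$ is not constant, (ii) follows.

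For item 2, take $\lambda=\nu(W)$, and let $\bar W(X)$ be the initial form in question. By (ii), the initial form of $\Phi(X)$ is $\bar P(\bar W(X))$. Its derivative is a nonzero constant, so the same holds for $\bar W$ by the chain rule.

For item 1, let $(U,W,\omega)$ be a frame. Let $g$ be the Gauss value of $P$ for the weights $(\tau,\omega)$, and put $\Omega=\omega+q\delta-g$. By (i), $\Omega\ge\omega$. Apply Lemma~\ref{division} to $U(\eta)$ and $W(\eta)$. By density we may take the coefficients of $a$ to be algebraic over $F_1$. Put
\[
W_1=W-a(U),\qquad\lambda=\min\{r(W_1(\eta)),\nu(W_1)\}\ge\omega.
\]
By Lemma~\ref{facts}(2), $P$ also has Gauss value $g$ in the variables $\Delta U,\Delta W_1$ with the weights $(\tau,\omega)$. If there were $\lambda'$ with $\Omega<\lambda'<\lambda$, then by (ii) the Gauss value for the weights $(\tau,\lambda')$ would be at least $g+\lambda'-\omega>q\delta$, contrary to (i). Thus $\lambda\le\Omega$, and one of the following holds:
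\begin{itemize}
\item[(A)] $r(W_1(\eta))=\lambda$ and $\deg W_1(\eta)<\deg U(\eta)$;
\item[(B)] $\nu(W_1)=\lambda<r(W_1(\eta))$.
\end{itemize}
If $a\in F_1[X]$, then in case (B) a shear gives a final frame, and in case (A) a shear and a swap lower $\deg U(\eta)$. Both cases persist when $a$ is changed by a polynomial $e$ with $r(e(U(\eta)))>\lambda$. So it suffices to show that such a change brings $a$ into $F_1[X]$.

Let $\sigma$ lie in the absolute Galois group of $\widehat{F_1}$. It extends to an isometry of $F$. The value of a polynomial at $z$ is its value at nearby points of $F_1$, so $\sigma$ extends to an isometry of $\widehat{F(z)}$ that fixes $z$, and then to an isometry of $K$. It preserves $r$, and it preserves $\deg$ by Lemma~\ref{facts}(3). Put $\eta'=(z,\sigma\alpha)$. As $\sigma\alpha-\alpha$ is a root of $\Phi$, we have $v(H(\eta')-H(\eta))\ge\nu(H)$ for all $H$. By Lemma~\ref{facts}(1),
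\[
r(U(\eta')-U(\eta))>\tau,\qquad r(W_1(\eta')-W_1(\eta))>\lambda.
\]
Now consider
\[
(a-a^\sigma)(U(\eta'))=\sigma(W_1(\eta))-W_1(\eta').
\]
In case (B), both terms on the right have $r>\lambda$. In case (A), both have $r=\lambda$ and degree less than $\deg U(\eta')$, while the left side lies in $F$ or has degree at least $\deg U(\eta')$. So in both cases the left side has $r>\lambda$.

Each $\sigma(U(\eta))=U(\eta')$ lies in the limit disc of $U(\eta)$. Applying Theorem~\ref{cited}(1) to algebraic approximations of $U(\eta)$, we find $c\in F_1$ with $v(U(\eta)-c)$ arbitrarily close to $\tau$. There are only finitely many polynomials $a^\sigma$. By Lemma~\ref{facts}(2), there is $\kappa>0$ such that
\[
v\big(a^{[i]}(c)-\sigma(a^{[i]}(c))\big)>\lambda+\kappa-i\tau
\]
for all $\sigma$, all $i\ge1$ and all sufficiently close $c$. Theorem~\ref{cited}(1) gives $a_i\in F_1$ with $v(a^{[i]}(c)-a_i)>\lambda+\kappa-i\tau$, for $1\le i\le\deg a$. Put $e=a-\sum_{i\ge1}a_i(X-c)^i$. If $c$ is close enough, then $v(e(U(\eta))-a(c))>\lambda$, as required.
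\end{proof}

\section{Charts of higher level}\label{sec6}

We now carry out the algorithm of Section~\ref{sec5} by formal transforms. The swaps destroy the fibration over $B$, and Theorem~\ref{euclid}(2) allows us to recover it at the end.

\begin{proposition}\label{higher}
Let $m\ge2$. If $(\mathrm M_{m-2})$ and $(\mathrm D_{m-1})$ hold, then $(\mathrm C_m)$ holds.
\end{proposition}

\begin{proof}
Write $B=E[[z]]$, so that $A=E[[z,y]]$. Let $F$ be the closure of the algebraic closure of $L_E$, and define $r$ as in Section~\ref{sec5}. If $r(z)=\infty$, then $\alpha\in F$, so we may take $\alpha$ algebraic over $L_E$. We apply $(\mathrm D_{m-1})$ to $E[[y]]$ and adjoin $z$ to the new base. Assume from now on that $r(z)<\infty$. By $(\mathrm D_{m-1})$ this supremum is not attained, so $z$ has type $4$.

\smallskip
\emph{Step 1: reduction to Setting~\ref{plane}.}
By $(\mathrm D_{m-1})$, there are successive fibred transforms $E_j[[z_j]]$ of $E[[z]]$ whose total depths tend to $r(z)$. Let $F_1$ be the union of the perfect closures of the quotient fields of the $\xi(E_j)$. Then $F_1\subseteq F\cap L_B$, and Setting~\ref{plane}(1) holds. A polynomial over $F_1$ has the same initial form at $z$ as at nearby points of $F_1$. Hence $\gr L_B=\gr F_1$, and the union of the rings $F_1[z^{1/p^N}]$ is dense in $L_B$. In Lemma~\ref{additive} we may therefore take $\Phi$ over $F_1$ and $b\in F_1[z^{1/p^N}]$.

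Replace $B$, $E$, $z$ and the $E_j[[z_j]]$ by their $p^N$-th roots. This changes none of $L_B$, $F$, $F_1$, and now $b$ is a polynomial in $z$. Put $P=\Phi(Y)-b(Z)$. Since $v(P(z,y))\ge q\delta$, we may replace $\alpha$ by a root of $P(z,Y)$ with $v(y-\alpha)\ge\delta$. We are in Setting~\ref{plane}.

For $\omega=\min\{v(y),\delta\}>0$, the triple $(Z,Y,\omega)$ is a frame. Fix moves as in Theorem~\ref{euclid}(1). Passing to some $E_j[[z_j,y]]$ and regularizing, we may lift the coefficients of all the shears to $E'[1/x]$, where $E'$ is the new base. For each frame we then regard $U$ and $W$ as generators of the $E'[1/x]$-algebra $E'[1/x][z,y]$. Since $v(y-\alpha)\ge\delta$, the element $\xi(U)$ lies in the limit disc of $U(\eta)$.

\smallskip
\emph{Step 2: performing the moves.}
We say that an admissible transform $A'=E'[[U',W']]$, with $E\subseteq E'$ and $L_{E'}$ finite over $L_E$, \emph{fits} the frame $(U,W,\omega)$ if
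\[
U=a_1+u_1U',\qquad W=a_2+u_2W',\qquad v(u_1)<\tau,\qquad v(u_2)<\omega,
\]
where $a_i,u_i\in E'[1/x]$ and the $u_i$ are monomials. The transform of Step~1 fits the first frame. By applying $(\mathrm D_{m-1})$ to $E'[[U']]$, we can bring $v(u_1)$ as close to $\tau$ as we wish without changing $W'$. We call this \emph{shrinking $U$}.

A transform that fits a frame also fits its swap. For a shear by $a$, Lemma~\ref{facts}(2) gives $v(a^{[i]}(U(\eta)))+i\tau\ge\omega$ for $i\ge1$. After shrinking $U$, we have $v(a^{[i]}(a_1)u_1^i)>v(u_2)$. After regularizing in $E'$, the element
\[
W'-\sum_{i\ge1}\frac{a^{[i]}(a_1)u_1^i}{u_2}\,U'^i
\]
may replace the parameter $W'$, and the transform fits the new frame. Thus some transform fits a final frame.

\smallskip
\emph{Step 3: crossing the radius.}
In the final frame let $\lambda=\nu(W)$. Then $v(\xi(W)-W(\eta))\ge\lambda$ and $r(W(\eta))>\lambda$, so $v(W-c)\ge\lambda$ for some $c$ algebraic over $L_E$. By $(\mathrm D_{m-1})$ for $E'[[W']]$, we may arrange that
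\[
v(u_2)=\lambda+\varepsilon',\qquad0<\varepsilon'<\varepsilon.
\]

In what follows, Hasse derivatives are taken with respect to $Y$, and polynomials in $Z,Y$ are restricted to $Z=\xi(z)$. Let $D$ be the disc of radius $\delta+\varepsilon'$ about $y$. By Theorem~\ref{euclid}(2) and the definition of $\nu$, the polynomial $W^{[1]}$ has no zero in $D$, and for $i\ge1$,
\begin{equation}\label{bounds}
v_D(W^{[1]})=\lambda-\delta,\qquad v_D(W^{[i]})\ge\lambda-i\delta,\qquad v_D(U^{[i]})\ge\tau-i\delta.
\end{equation}
Hence $W'$ has Gauss value $0$ on $D$, and its initial form is a nonzero multiple of $X$.

Let $G$ be one of the polynomials in \eqref{bounds}, and write $G=\sum_jG_j(U)W'^j$. Since $U$ maps $D$ into its limit disc, each $G_j(U)$ has constant initial form on $D$. Therefore $v_D(G)=\min_jv(G_j(U))$, and for $G=W^{[1]}$ only $j=0$ attains the minimum. Shrink $U$ until no $G_j$ with nonzero image in $F[X]$ has a zero in the disc of radius $v(u_1)$ about $a_1$. Now write $G$ as a polynomial in $U',W'$. Its coefficients have value at least $v_D(G)$, and for $W^{[1]}$ equality holds for the constant term $c$ alone.

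Regularize in $E'$ so that $c$ is a monomial, and put $u=u_2/c$. Then $v(u)=\delta+\varepsilon'$. By \eqref{bounds}, after further regularizing, $u\in E'$, the element $W^{[1]}/c$ is a unit of $A'$, and the elements
\[
W^{[i]}u^i/u_2\quad(i\ge2),\qquad U^{[i]}u^i/u_1\quad(i\ge1)
\]
lie in the ideal $(x)$ of $A'$.

\smallskip
\emph{Step 4: restoring the fibration.}
We have
\[
\frac{W(z,y-uX)-a_2}{u_2}\equiv W'-\frac{W^{[1]}}{c}\,X\pmod{(x)}.
\]
By Hensel's lemma the left side has a root $y'\in A'$ that is a unit multiple of $W'$. Put $a=y-uy'$ and $U''=(U(z,a)-a_1)/u_1$. Then $U''\equiv U'$ modulo $(x)$. Hence $A'=B'[[y']]$, where $B'=E'[[U'']]$.

The polynomials $U,W$ define an automorphism of the plane over $E'[1/x]$ that sends $(z,a)$ to $(a_1+u_1U'',a_2)$. So $z$ and $a$ lie in $E'[1/x][U'']\cap A'\subseteq B'$, and thus $B\subseteq B'$. Since $\xi(z)\notin F$, it is a nonconstant polynomial in $\xi(U'')$ over $L_{E'}$. Hence $L_{B'}$ is finite over $L_B$, and $A'$ is a fibred transform of depth $\delta+\varepsilon'$.
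\end{proof}

Lemma~\ref{reduction} and Propositions~\ref{level one} and~\ref{higher} give the following by induction on $m$.

\begin{theorem}\label{formal}
Statement $(\mathrm M_m)$ holds for all $m\ge0$, and $(\mathrm D_m)$ holds for all $m\ge1$.
\end{theorem}

\section{Directed unions and embedded uniformization}\label{sec7}

Let $R$ be a regular local ring with a point $\xi$, and define $s(R)$ as for charts. Among the transforms of $R$ of least dimension, choose one for which $s$ is largest. We call such a ring \emph{settled}. Its transforms have the same dimension and no larger $s$. In particular, no ratio of two parameters of a transform has transcendental residue, since blowing up these parameters would lower the dimension.

\begin{discussion}\label{model}
A \emph{model} of a chart $A$ is a directed family of regular local subrings with dense union, such that a regular system of parameters of any member is one of $A$, and such that larger members arise from smaller ones by root extensions. The ring $A$ is faithfully flat over each member.

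Every $R$ belongs to a model of a chart. Choose units $w_\lambda\in R$ that lift a $p$-basis of the residue field, and consider the rings obtained by adjoining finitely many of the $w_\lambda^{1/p^e}$. Their union has perfect residue field, and its associated graded ring is a polynomial ring in the parameters of $R$. Its completion is therefore a complete regular local ring $A$, and $\xi$ extends to $A$ by continuity.
\end{discussion}

Two points $\xi,\xi'$ of a chart are \emph{$N$-close} if they agree on the coefficient field and $v(\xi(f)-\xi'(f))>N$ for all $f$.

\begin{lemma}\label{approximation}
Let $A$ be a chart with a model, let $A'$ be a formal transform of $A$, and let $N$ be a positive integer. There are
\begin{enumerate}
\item a local homomorphism $\varphi:A\to A'$ congruent to the inclusion modulo $\m_{A'}^N$,
\item a point $\xi'$ of $A'$ that is $N$-close to the given point and satisfies $\xi'\circ\varphi=\xi$, and
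\item a model of $(A',\xi')$ whose members are, by way of $\varphi$, transforms of members of the given model.
\end{enumerate}
\end{lemma}

\begin{proof}
We show that the conclusion holds even when the point of $A$ is replaced by a sufficiently close one. In this form it suffices to treat a single step, taken with respect to parameters $t_1,\dots,t_n$. Choose $\tilde t_i$ in a member of the model, congruent to $t_i$ modulo a high power of $\m_A$. Let $\psi$ be the $k$-automorphism of $A$ with $\psi(\tilde t_i)=t_i$, and let $\varphi$ be $\psi$ followed by the inclusion. The image of the model under $\psi$ is a model whose large members contain the $t_i$.

The point $\xi\circ\psi^{-1}$ is close to the given point. In a monoidal step the denominator $t_i$ has finite value, so $t_j/t_i$ has the same residue at both points. Hence in either kind of step $\xi\circ\psi^{-1}$ extends to a point of $A'$ that is close to the given one. Perform the step on all large members of the model. In the monoidal case, take them so large that their residue fields contain the coefficients of the minimal polynomial over $k$ of the residue of $t_j/t_i$. The residue field extensions are then separable and of the same degree, so the resulting rings form a model of $A'$.
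\end{proof}

If $R$ is settled, then so is the chart $A$ of Discussion~\ref{model}, and $s(A)=s(R)$. Indeed, rational independence of finite values and transcendence of a residue both persist under small changes of the point and of the parameters. By Lemma~\ref{approximation}, they would pass from a formal transform of $A$ to a transform of $R$.

\begin{lemma}\label{descent}
Let $R$ be settled, with chart $A$, and let $f_1,\dots,f_l\in R$. Suppose that $A$ has an admissible transform $k'[[x,t_1,\dots,t_m]]$ in which $f_i=x^{a_i}g_i$, where either all $g_i$ are units, or $l=1$ and $g_1=t_1$. Then the $f_i$ have the same form in a transform of $R$, again with parameters $x$ of independent values.
\end{lemma}

\begin{proof}
After root extensions of $x_1$, we may assume that $x_1$ has smaller value than the other parameters. Choose $N$ with $Nv(x_1)>v(x_1x^{a_i})$ for all $i$. Apply Lemma~\ref{approximation} with a sufficiently large integer, and approximate the parameters and the units $g_i$ in a member $R'$ of the new model. By faithful flatness we obtain $f_i\in x^{a_i}g_i+\m_{R'}^N$ in $R'$, where the $x_i$ have the same values as before and $v(t_j)>v(x_1)$. Divide every $t_j$ by $x_1$. Then $\m_{R'}^N$ is contained in $(x)^N$. After a toric sequence with new parameters $x'$, we have $(x)^N\subseteq x_1x^{a_i}(x')$, and the lemma follows.
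\end{proof}

\begin{theorem}\label{monomialization}
Let $R$ be a regular local ring of characteristic $p$ with a point $\xi$, and let $f_1,\dots,f_l\in R$ have finite values. There is a transform of $R$ in which each $f_i$ is a unit times a product of parameters with rationally independent values, and in which $f_i$ divides $f_j$ whenever $v(f_i)\le v(f_j)$.
\end{theorem}

\begin{proof}
Pass to a settled transform. Apply Theorem~\ref{formal} to its chart, and then apply Lemma~\ref{descent} and Remark~\ref{toric}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Embed $K$ in a field $C$ so that $V$ defines a point of $R$. For a transform $R'$ and $\gamma>0$, the ideal $I_\gamma(R')=\{f\in R'\mid v(f)\ge\gamma\}$ has finite colength. Hence $v$ takes only countably many values on $R'$. By Theorem~\ref{monomialization} and a diagonal argument, there is a sequence $\{R_n\}$ as in item~1 such that, for every $n$ and every nonzero $f\in R_n$, the ideal $I_{v(f)}(R_n)R_j$ is principal for some $j$. A generator has value $v(f)$, so $f$ is a generator. Thus $g/f\in S$ whenever $f,g\in S$, $f\ne0$ and $v(f)\le v(g)$. This says that $S$ is the valuation ring of $v$ on its quotient field.
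\end{proof}

If $R$ is $F$-finite, then $R_n^{1/p}$ is a transform of $R_n$, so the sequence can be chosen with $S$ equal to the perfect closure of $V$. For $F$-finite rings we can also treat the kernel of a point.

\begin{theorem}\label{embedded}
Let $R$ be an $F$-finite regular local ring, let $\p$ be a prime ideal, and let $\xi$ be the point defined by a rank $1$ valuation domain that birationally dominates $R/\p$. There is a transform $R'$ of $R$ in which the kernel of $\xi$ is generated by parameters.
\end{theorem}

\begin{proof}
We use induction on $\dim R$. If $t$ is a parameter with $\xi(t)=0$, then monoidal transforms and root extensions of $R/tR$ lift to $R$, and $t$ remains a parameter. So it suffices to find, when $\p\ne0$, a transform with such a parameter. We may assume that $R$ is settled, with parameters $x,y_1,\dots,y_m$. Together with the finitely many units $w$ of Discussion~\ref{model}, they form a $p$-basis of $R$.

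Let $R_N=R[w^{1/p^N},x^{1/p^N}]$, and let $\p_N$ be the kernel of $\xi$ on this settled ring. We claim that some $\p_N$ is not stable under all the derivations $\partial/\partial y_j$. If $\p_N$ is stable, it is generated by its intersection with the common kernel of these derivations, which is $R_{N+1}^p$. Hence $\p_N\subseteq\p_{N+1}^p$. So if the claim fails, every $f\in\p$ lies in $\p_N^{p^N}$ for all $N$. Regard $f$ as a power series in $x$ and $y$. Then $f(\xi(x),\xi(y)+Y)$ has infinite order in $Y$, so $f(\xi(x),Y)=0$. Since $\xi$ is injective on $k[[x]]$, we get $f=0$. This contradiction proves the claim.

Replacing $R$ by $R_N$, we may write its chart as $B[[y]]$ and choose $f\in\p$ with $v(\partial f/\partial y)<\infty$. Then $\xi(y)$ is a zero, in the open unit disc, of a nonzero bounded power series over $L_B$. By Weierstrass preparation it is algebraic over $L_B$. Theorem~\ref{formal} gives a fibred transform $y=a+uy'$ with $v(u)>v(\partial f/\partial y)$. In it,
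\[
f\equiv f(a)+f'(a)uy'\pmod{u^2},
\]
where $f(a),f'(a)\in B'$ and $v(f'(a))<v(u)$. As $\xi(f)=0$, we also have $v(f(a))>v(f'(a)u)$. After regularizing in $B'$, the element $f$ is the monomial $f'(a)u$ times a parameter congruent to $y'$ modulo $(x)$. By Lemma~\ref{descent}, $f=x^{b}t$ in a transform of $R$, where $t$ is a parameter. Since $x^b$ has finite value, $\xi(t)=0$.
\end{proof}

\begin{corollary}\label{ffinite}
Let $D$ be an $F$-finite Noetherian local domain, let $V$ be a rank $1$ valuation domain that birationally dominates $D$, and let $\Sigma$ be a finite subset of $V$. There is a regular local ring, essentially of finite type over $D$, that contains $\Sigma$ and is dominated by the perfect closure of $V$.
\end{corollary}

\begin{proof}
By \cite[Remark 13.6]{Gab}, $D$ is a quotient of an $F$-finite regular local ring $R$. Take $R'$ as in Theorem~\ref{embedded}. The ring $R'/\ker\xi$ is regular, and its quotient field is purely inseparable over that of $D$. Apply Theorem~\ref{monomialization} to this ring and to numerators and denominators of the nonzero elements of $\Sigma$.
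\end{proof}

\end{document}
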